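\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conjB}{Conjecture B}
\newtheorem*{conjC}{Conjecture C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A contracting flow and Brunn--Minkowski inequalities]{A contracting curvature flow and Brunn--Minkowski inequalities in hyperbolic space}
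\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xu introduced a $p$-sum, $\frac12\le p\le 2$, of h-convex domains in $\HH^{n+1}$. They conjectured Brunn--Minkowski inequalities for the modified quermassintegrals $\Wt_k$ and, for origin-symmetric domains, for the volume with weight $\cosh r$.

In the first part of this paper, we prove the conjectured inequality for $\Wt_{n-1}$, in every dimension $n\ge 2$ and for all admissible exponents and coefficients, and we determine the equality cases. The proof follows the best constant in the second variation inequality along the flow by the harmonic mean of the shifted principal curvatures. A Riccati inequality shows that this constant would blow up before the extinction time if it exceeded its value on the corresponding ball. As applications, we obtain a sharp Minkowski inequality and a uniqueness theorem for the horospherical $p$-Christoffel problem. The orders $k\le n-2$ are not treated.

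In the second part, we disprove the weighted conjecture. It fails in $\HH^2,\dots,\HH^7$ for $p=2$ and for all $p$ close to $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

We regard hyperbolic space as the hyperboloid
\[
\HH^{n+1}=\big\{X=(x,x_0)\in\R^{n+1,1}:\ x_0=\sqrt{1+|x|^2}\big\},
\]
with origin $(0,1)$. For $X\in\HH^{n+1}$ and $z\in\Sn$, put $\varphi_X(z)=x_0-x\cdot z$. The sets $\{X:\varphi_X(z)\le \mathrm{const}\}$ are the horoballs. The horospherical support function of a compact set $K$ is
\[
u_K=\log\varphi_K,\qquad \varphi_K(z)=\max_{X\in K}\varphi_X(z).
\]

\begin{defn}
A compact domain $K\subset\HH^{n+1}$ is h-convex if it is an intersection of horoballs, so that $K=\{X:\varphi_X\le\varphi_K\}$. We write $\KK$ for the class of smooth uniformly h-convex domains, that is, those whose boundaries have principal curvatures $\kappa_i>1$.
\end{defn}

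Let $E_k$ be the normalized $k$th elementary symmetric function, and let $\tilde\kappa_i=\kappa_i-1$. The modified quermassintegrals $\Wt_0,\dots,\Wt_n$ of Andrews, Chen and Wei \cite{ACW} are the linear combinations of the usual quermassintegrals for which
\begin{equation}\label{s1:var}
\frac{d}{dt}\Wt_k(K_t)=\int_{\partial K_t}\eta\,E_k(\tilde\kappa)\,d\mu_t
\end{equation}
whenever $\partial K_t$ moves with outward normal speed $\eta$. They are monotone under inclusion of h-convex domains \cite{ACW}. For a geodesic ball,
\[
\Wt_k(B_r)=\omega_n\int_0^r e^{-kt}\sinh^{n-k}t\,dt,\qquad \omega_n=|\Sn|.
\]
The $k$th mean radius $r_k(K)>0$ is defined by $\Wt_k(B_{r_k(K)})=\Wt_k(K)$. The mean radii are ordered.

\begin{thmA}[\cite{ACW}]
Let $K\in\KK$ and $0\le l<k\le n$. Then $r_k(K)\ge r_l(K)$, with equality if and only if $K$ is a geodesic ball.
\end{thmA}

A second proof was given by Hu, Li and Wei \cite{HLW}. The Euclidean counterparts of these inequalities belong to the Brunn--Minkowski theory. In 2022, Li and Xu \cite{LX} proposed such a theory for h-convex domains. For $\frac12\le p\le2$, $a,b\ge0$ with $a+b\ge1$, and $K,L\in\KK$, they defined the hyperbolic $p$-sum $\Omega=a\cdot K+_p b\cdot L$ by
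\begin{equation}\label{s1:sum}
\varphi_\Omega^p=a\,\varphi_K^p+b\,\varphi_L^p .
\end{equation}
The sum does not depend on the choice of origin. The case $p=a=b=1$ goes back to Gallego, Solanes and Teufel \cite{GST}. The Brunn--Minkowski inequality of this theory was stated as a conjecture.

\begin{conjB}[{\cite[\S10]{LX}}]
Let $\Omega=a\cdot K+_pb\cdot L$ be as above and let $0\le k\le n$. Then
\begin{equation}\label{s1:conjB}
e^{p\,r_k(\Omega)}\ \ge\ a\,e^{p\,r_k(K)}+b\,e^{p\,r_k(L)} .
\end{equation}
\end{conjB}

Li and Xu proved several special cases, among them the case where $K$ and $L$ are geodesic balls, and they observed that the case $K=L$ comes from Theorem A. For $k=n$ one has $\omega_ne^{-nr_n(K)}=\int_{\Sn}\varphi_K^{-n}$, and \eqref{s1:conjB} is Minkowski's integral inequality with the negative exponent $-n/p$. For $k<n$ the functional involves derivatives of $\varphi_K$. It is not homogeneous, and \eqref{s1:conjB} is an equality for concentric balls of any two radii.

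\subsection{The inequality of order $n-1$ and applications}$\ $

Our first result confirms Conjecture B for $k=n-1$. It needs no symmetry and no bound on the curvature or size of the domains.

\begin{thm}\label{thm:BM}
Let $n\ge2$, $\frac12\le p\le2$, and let $a,b>0$ with $a+b\ge1$. For $K,L\in\KK$ and $\Omega=a\cdot K+_pb\cdot L$, we have
\begin{equation}\label{s1:BM}
e^{p\,r_{n-1}(\Omega)}\ \ge\ a\,e^{p\,r_{n-1}(K)}+b\,e^{p\,r_{n-1}(L)} .
\end{equation}
Equality holds if and only if $K$ and $L$ are concentric geodesic balls, or $a+b=1$ and $K=L$.
\end{thm}

Let $s_K=\frac1n\sum_i\tilde\kappa_i^{-1}$, regarded as a function on $\Sn$ through the horospherical Gauss map. The horospherical $p$-surface area measure of order $n-1$ defined in \cite{LX} is
\[
dS_{p,n-1}(K)=\varphi_K^{-n-p}\,s_K\,d\sigma ,
\]
where $\sigma$ is the round metric. Prescribing this measure is the horospherical $p$-Christoffel problem.

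\begin{cor}\label{cor:Mink}
Let $n\ge 2$, $\frac12\le p\le 2$ and $K,L\in\KK$. Write $r_K=r_{n-1}(K)$ and $r_L=r_{n-1}(L)$. Then
\begin{equation}\label{s1:Mink}
\int_{\Sn}\big(\varphi_L^p-\varphi_K^p\big)\,dS_{p,n-1}(K)\ \ge\ \omega_n e^{-(n-1)r_K}\sinh r_K\,\big(e^{p(r_L-r_K)}-1\big).
\end{equation}
Equality holds if and only if $K=L$, or $K$ and $L$ are concentric geodesic balls. For each $p>2$ there are $K,L\in\KK$ for which \eqref{s1:Mink} fails.
\end{cor}

\begin{cor}\label{cor:uniq}
Let $n\ge 2$ and $\frac12\le p\le 2$. If $K,L\in\KK$ satisfy $\Wt_{n-1}(K)=\Wt_{n-1}(L)$ and the measures $dS_{p,n-1}(K)$ and $dS_{p,n-1}(L)$ are proportional, then $K=L$.
\end{cor}

The proof of Theorem \ref{thm:BM} uses the contracting flow
\begin{equation}\label{s1:flow}
\frac{\partial}{\partial t}X=-\frac{E_n(\tilde\kappa)}{E_{n-1}(\tilde\kappa)}\,\nu ,
\end{equation}
whose speed is $1/s_K$. As in Hilbert's approach to the Brunn--Minkowski inequality (see \cite{Col,KM,SvH}), we reduce \eqref{s1:BM} to a bound for the second variation of $\Wt_{n-1}$ by the square of the first variation. The best constant in this bound is a function on $\KK$, and we show that it satisfies a Riccati inequality along \eqref{s1:flow}. If it were too large initially, it would become infinite while the solution is still smooth. Andrews, Hu and Li \cite{AHL} used the unshifted harmonic mean curvature flow in a related way, to compare curvature integrals of a single domain.

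\subsection{The weighted conjecture}$\ $

The weighted volume of $K$ is $\int_K\cosh r\,d\mathrm{vol}$, where $r$ is the distance to the origin. Let $\varrho(K)$ be the radius of the ball centered at the origin with the same weighted volume:
\[
\frac{\omega_n}{n+1}\sinh^{n+1}\varrho(K)=\int_K\cosh r\,d\mathrm{vol}.
\]
In this notation, the weighted conjecture of Li and Xu reads as follows.

\begin{conjC}[{\cite[Conjecture 11.3]{LX}}]
Let $\frac12\le p\le2$ and $a,b\ge0$ with $a+b\ge1$. If $K,L\in\KK$ are origin-symmetric and $\Omega=a\cdot K+_pb\cdot L$, then
\[
e^{p\varrho(\Omega)}\ \ge\ a\,e^{p\varrho(K)}+b\,e^{p\varrho(L)} .
\]
\end{conjC}

They proved the case $K=L$, and showed that the conjecture would imply the weighted isoperimetric inequality of Scheuer and Xia \cite{SX} for such domains. They also noted that the symmetry assumption cannot be dropped. Other weighted Brunn--Minkowski inequalities, obtained from the Euclidean one by projection, appear in \cite{LX} and in the work of Bi and Hu \cite{BH}. We show that Conjecture C is false.

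\begin{thm}\label{thm:counter}
Let $1\le n\le 6$. There are origin-symmetric domains $K,L\in\KK$ in $\HH^{n+1}$ and a number $p_0<2$ such that, for $p_0<p\le2$ and $\Omega=\frac12\cdot K+_p\frac12\cdot L$,
\[
e^{p\varrho(\Omega)}<\tfrac12e^{p\varrho(K)}+\tfrac12e^{p\varrho(L)} .
\]
\end{thm}

Thus Conjecture C is settled in the negative, while our answer to Conjecture B is partial: we prove nothing about the orders $0\le k\le n-2$. We also do not decide whether the weighted inequality holds for $n\ge7$, or for $p$ far from $2$.

Section \ref{sec:2} recalls the conformal metric attached to an h-convex domain. In Section \ref{sec:3} we define the best constant and compute its variation. In Section \ref{sec:4} we show that the flow \eqref{s1:flow} preserves h-convexity and contracts to a point. Theorem \ref{thm:BM} and its corollaries are proved in Section \ref{sec:5}, and Theorem \ref{thm:counter} in Section \ref{sec:6}.

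\section{Preliminaries}\label{sec:2}

\subsection{Horospherical support functions}$\ $

Let $D$ be the connection of $(\Sn,\sigma)$. For $u\in C^\infty(\Sn)$ and $\varphi=e^u$, define the symmetric endomorphisms
\begin{align}
A[u]&=D^2u+Du\otimes Du-\tfrac12|Du|^2I+\tfrac12I,\nonumber\\
S[u]&=e^{2u}A[u]-\tfrac12I=\varphi\,(D^2\varphi+\varphi I)-\tfrac12\big(|D\varphi|^2+\varphi^2+1\big)I.\label{s2:S}
\end{align}
We use the following facts from \cite[\S5]{ACW}; see also \cite{LX}.
\begin{itemize}
\item A smooth function $u$ is the support function of some $K\in\KK$ if and only if $S[u]>0$.
\item In that case the horospherical Gauss map $X\mapsto z$, given by $X-\nu=e^{-u}(z,1)$, is a diffeomorphism $\partial K\to\Sn$. The eigenvalues of $S=S[u]$ are $\lambda_i=1/\tilde\kappa_i$, and $d\mu=e^{-nu}\det S\,d\sigma$.
\item For a family of domains in $\KK$, the outward normal speed is $\partial_tu$.
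\end{itemize}
For a single point $X$, formula \eqref{s2:S} gives $S[\log\varphi_X]=0$.

\begin{lem}\label{lem:mean}
Let $q\ge\frac12$ and $e^{qu}=\int e^{qu_\alpha}d\pi(\alpha)$, where $\pi$ is a finite positive measure on a compact family of smooth functions $u_\alpha$. At a point of $\Sn$, let $\mathbb E$ be the mean with respect to the probability measure $e^{q(u_\alpha-u)}d\pi(\alpha)$. Then $A[u]\ge\mathbb E\,A[u_\alpha]$.
\end{lem}

\begin{proof}
Let $C\ge0$ be the covariance matrix of $Du_\alpha$. Then $Du=\mathbb E\,Du_\alpha$ and $D^2u=\mathbb E\,D^2u_\alpha+qC$. Hence $A[u]-\mathbb E\,A[u_\alpha]=(q-1)C+\frac12(\tr C)I\ge0$.
\end{proof}

For the sum \eqref{s1:sum}, the lemma and Jensen's inequality give
\[
2A[u_\Omega]>\mathbb E\,e^{-2u_\alpha}\ge\big(\mathbb E\,e^{-pu_\alpha}\big)^{2/p}=(a+b)^{2/p}e^{-2u_\Omega}.
\]
This recovers the fact, due to Li and Xu, that $\Omega\in\KK$. In particular, any two elements of $\KK$ are joined by a smooth path in $\KK$.

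\subsection{The conformal metric}$\ $

From here to the end of Section \ref{sec:5} we assume $n\ge2$. Following Espinar, G\'alvez and Mira \cite{EGM}, we attach to $K\in\KK$ the metric $g=e^{-2u}\sigma$. The symbols $\nabla$, $\Delta$ and $|\nabla\cdot|$ refer to $g$, and we use $g$ to identify bilinear forms with endomorphisms. We write
\[
s=\frac1n\tr S,\qquad \int f=\frac1{\omega_n}\int_{\Sn}f\,e^{-nu}\,d\sigma .
\]

The metric $g$ is induced by the map $X-\nu$ into the light cone. The Gauss and Codazzi equations of this map say that $g$ has curvature tensor equal to the Kulkarni--Nomizu product of $S+\frac12g$ with $g$, and that $\nabla S$ is totally symmetric. (For $n\ge3$, $S+\frac12g$ is the Schouten tensor of $g$.) So in an eigenframe of $S$ the sectional curvatures are $1+\lambda_i+\lambda_j$, and
\begin{equation}\label{s2:Ric}
\Ric=(n-2)S+(ns+n-1)I>(n-1)I,\qquad \dv S=n\nabla s .
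\end{equation}
Simons' identity for a Codazzi tensor becomes
\begin{equation}\label{s2:Simons}
n\nabla^2s=\Delta S-n(S+S^2)+(ns+|S|^2)I .
\end{equation}

As bilinear forms, $\nabla^2v=D^2v+du\otimes dv+dv\otimes du-\langle Du,Dv\rangle\sigma$. Therefore \eqref{s2:S} gives, for every smooth $v$,
\begin{equation}\label{s2:change}
S[u+v]+\tfrac12I=e^{2v}\big(S+\tfrac12I+\nabla^2v+\nabla v\otimes\nabla v-\tfrac12|\nabla v|^2I\big).
\end{equation}
Taking the trace,
\begin{equation}\label{s2:change-s}
s[u+v]+\tfrac12=e^{2v}\Big(s+\tfrac12+\tfrac1n\Delta v+\tfrac{2-n}{2n}|\nabla v|^2\Big).
\end{equation}
In particular, a variation $\dot u=f$ produces
\begin{equation}\label{s2:lin}
\dot S=\nabla^2f+(2S+I)f,\qquad \dot s=\tfrac1n\Delta f+(2s+1)f .
\end{equation}

\subsection{Comparison with a ball}$\ $

Since $E_k(S^{-1})\det S=E_{n-k}(S)$, formula \eqref{s1:var} shows that, when $\dot u=f$,
\begin{equation}\label{s2:varW}
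\frac1{\omega_n}\frac{d}{dt}\Wt_n=\int f,\qquad \frac1{\omega_n}\frac{d}{dt}\Wt_{n-1}=\int sf .
\end{equation}
We abbreviate
\[
W=\Wt_{n-1}/\omega_n,\qquad r=r_{n-1}(K),\qquad V_0=\int1,\qquad V_1=\int s,
\]
and we put
\[
\vt=\vt(r)=e^r\sinh r,\qquad J=J(r)=\vt e^{-nr}.
\]
On the ball $B_r$ we have $s=\vt$, $V_0=J/\vt$ and $V_1=J=\frac{d}{dr}W(B_r)$. Note that
\begin{equation}\label{s2:ode}
\vt'=2\vt+1,\qquad \frac{J'}{J}=\frac1\vt+2-n .
\end{equation}

\begin{lem}\label{lem:deficit}
For $K\in\KK$ there is a number $d\ge0$, which vanishes only if $K$ is a geodesic ball, such that
\begin{equation}\label{s2:d}
V_1=J\,(1+d),\qquad V_0=J\Big(\frac1\vt-nd\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{s2:lin}, $\dot V_0=-n\int f$ and $\dot V_1=\int f-(n-2)\int sf$. By \eqref{s2:varW}, the quantities
\[
V_0+n\Wt_n/\omega_n\qquad\text{and}\qquad V_1-\Wt_n/\omega_n+(n-2)W
\]
are then constant on $\KK$. Comparing $K$ with $B_r$, which has the same $W$, we get \eqref{s2:d} with $\omega_nJd=\Wt_n(K)-\Wt_n(B_r)$. The remaining claims are Theorem A for $(k,l)=(n,n-1)$.
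\end{proof}

\section{Variational formulas}\label{sec:3}

Fix $p\in[\frac12,2]$ and set
\[
c=n+p-2>0 .
\]

\subsection{The second variation}$\ $

For $K\in\KK$ and $f\in C^\infty(\Sn)$, let $K_\ep$ have support function $u+v_\ep$, where
\begin{equation}\label{s3:path}
v_\ep=\frac1p\log(1+p\ep f)=\ep f-\frac p2\ep^2f^2+O(\ep^3).
\end{equation}
These are the paths along which $\varphi^p$ is affine. By \eqref{s2:lin} and \eqref{s2:varW}, the first two derivatives of $W(K_\ep)$ at $\ep=0$ are
\begin{equation}\label{s3:Q}
\ell(f)=\int sf,\qquad Q(f)=\int\Big(f^2-\frac1n|\nabla f|^2-c\,sf^2\Big).
\end{equation}
They also equal $J\dot r$ and $J\ddot r+J'\dot r^2$. Using \eqref{s2:ode}, we find
\begin{equation}\label{s3:hess}
\frac{d^2}{d\ep^2}\Big|_{\ep=0}e^{p\,r(K_\ep)}=\frac{p\,e^{pr}}{J}\Big(Q(f)-\gamma_0\,\ell(f)^2\Big),\qquad \gamma_0=\frac1J\Big(\frac1\vt-c\Big).
\end{equation}
Our goal is to show that $Q\le\gamma_0\ell^2$. We begin with the functions for which $\ell(f)=0$. The argument is of Bochner type; compare \cite{SvH} and the proof of the almost-Schur lemma \cite{DT}.

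\begin{lem}\label{lem:gap}
If $\ell(f)=0$, then $Q(f)\le-c\int sf^2$.
\end{lem}

\begin{proof}
Let $R(f,h)=\int(fh-\frac1n\langle\nabla f,\nabla h\rangle)$. We must show that $R(f,f)\le0$. By \eqref{s2:Ric} and Lichnerowicz's theorem, the first nonzero eigenvalue of $-\Delta$ exceeds $n$. So $R$ is not positive definite on any two-dimensional space, and there is a smooth $h$ with $\frac1n\Delta h+h=s$. Then $R(f,h)=\ell(f)=0$, and it suffices to prove $R(h,h)>0$.

For symmetric endomorphisms write $[B,C]=\tr B\tr C-\tr(BC)$, and take $B=\nabla^2h+hI$. Bochner's formula and \eqref{s2:Ric} give
\begin{align*}
\int[B,B]&=\int\Big(\Ric(\nabla h,\nabla h)-2(n-1)|\nabla h|^2+n(n-1)h^2\Big)\ge n(n-1)R(h,h),\\
\int[B,S]&=n(n-1)\int sh=n(n-1)R(h,h).
\end{align*}
The tensor $B-S$ is trace free, so
\[
0\ge\int[B-S,B-S]\ge-n(n-1)R(h,h)+\int[S,S].
\]
Since $S>0$ and $n\ge2$, we have $[S,S]>0$. Hence $R(h,h)>0$.
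\end{proof}

By Lemma \ref{lem:gap} and \eqref{s3:Q}, the form $-Q$ is coercive on $\ker\ell\subset H^1(\Sn)$. Therefore
\[
\gamma=\gamma(K)=\max\{Q(f):\ \ell(f)=1\}
\]
is finite and is attained by exactly one function $f$. This function is smooth and satisfies
\begin{equation}\label{s3:EL}
\frac1n\Delta f+f-c\,sf=\gamma s,\qquad \ell(f)=1 .
\end{equation}
As a linear system for the pair $(f,\gamma)$, \eqref{s3:EL} is Fredholm of index zero. A solution of the homogeneous system has $\ell(f)=Q(f)=0$, so it vanishes by Lemma \ref{lem:gap}. Thus \eqref{s3:EL} determines $(f,\gamma)$, and $\gamma$ depends smoothly on $u$.

\subsection{Variation of the best constant}$\ $

\begin{lem}\label{lem:third}
Let $(f,\gamma)$ solve \eqref{s3:EL}. Under a variation $\dot u=\eta$,
\begin{equation}\label{s3:third}
\dot\gamma=-\int\eta\,\Big\{s\big[2\gamma^2+(c+p)(2\gamma f+cf^2)\big]+(2-p)f^2+\frac{c+p}{n}|\nabla f|^2\Big\}.
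\end{equation}
\end{lem}

\begin{proof}
Let $w(\ep,t)$ be the value of $W$ on the domain with support function
\[
u+\frac1p\log(1+p\ep f+pt\eta),
\]
and let $\gamma(t)$ be the best constant of the domain with $\ep=0$. For fixed $t$ this is a path of the form \eqref{s3:path}. Hence $\gamma(t)\ge w_{\ep\ep}(0,t)/w_\ep(0,t)^2$, with equality at $t=0$. The two sides have the same derivative there, so
\[
\dot\gamma=w_{\ep\ep t}(0,0)-2\gamma\,w_{\ep t}(0,0).
\]
Put $N=n+p=c+2$. By \eqref{s2:varW},
\[
w_t(\ep,0)=\int\eta\,m_\ep,\qquad m_\ep=e^{-Nv_\ep}\,s[u+v_\ep],
\]
where the integral is that of the unperturbed domain. With primes denoting $\ep$-derivatives at $0$, we obtain $\dot\gamma=\int\eta\,(m''-2\gamma m')$.

By \eqref{s2:lin} and \eqref{s3:EL}, $s'=(Nf+\gamma)s$. Differentiating \eqref{s2:change-s} twice, and then eliminating $\Delta f$ by \eqref{s2:lin}, gives
\begin{align*}
s''&=(2-p)(2s+1)f^2+\frac{4-2p}{n}f\Delta f-\frac{n+2p-2}{n}|\nabla f|^2\\
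&=(4-2p)fs'-(2-p)(2s+1)f^2-\frac{c+p}{n}|\nabla f|^2 .
\end{align*}
Consequently $m'=s'-Nfs=\gamma s$, and
\begin{align*}
m''&=s''-2Nfs'+N(N+p)f^2s\\
&=-(c+p)(2\gamma f+cf^2)\,s-(2-p)f^2-\frac{c+p}{n}|\nabla f|^2 .
\end{align*}
This proves \eqref{s3:third}.
\end{proof}

\begin{rem}
Formula \eqref{s3:third} explains the choice of the flow. For $\eta=-1/s$, the term that is linear in $f$ is a multiple of $\int f$, and this integral can be read off from \eqref{s3:EL}.
\end{rem}

\section{The contracting flow}\label{sec:4}

In terms of the support function, \eqref{s1:flow} is the equation
\begin{equation}\label{s4:flow}
\frac{\partial}{\partial t}u=-F,\qquad F=\frac1s .
\end{equation}
It is parabolic as long as $s>0$. Given $K_0\in\KK$, let $[0,T)$ be the maximal interval on which there is a smooth solution with $s>0$. The metric $g$ now depends on $t$.

\subsection{Evolution equations}$\ $

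\begin{lem}\label{lem:evol}
Let $\mathcal L=\partial_t-\frac1nF^2\Delta$ and $\psi=e^{-u}$. Along \eqref{s4:flow}, the endomorphism $S$ and the functions $s$, $F$, $\psi$ satisfy
\begin{align}
\mathcal LS&=-\frac{2}{s^3}\nabla s\otimes\nabla s+\frac1{s^2}\Big(\frac{|S|^2}{n}I-S-S^2\Big)-\frac2sS,\label{s4:S}\\
\mathcal Ls&=-\frac{2|\nabla s|^2}{ns^3}-\frac1s-2,\label{s4:s}\\
\mathcal LF&=F^3+2F^2,\label{s4:F}\\
\mathcal L\psi&\le2\psi F-(1-\psi)F^2 .\label{s4:psi}
\end{align}
\end{lem}

\begin{proof}
By \eqref{s2:lin}, $\partial_tS=-\nabla^2F-(2S+I)F$. Substituting $\nabla^2F=-s^{-2}\nabla^2s+2s^{-3}\nabla s\otimes\nabla s$ and \eqref{s2:Simons} gives \eqref{s4:S}. Its trace is \eqref{s4:s}. Equation \eqref{s4:F} follows from $\partial_tF=-F^2\partial_ts$ and \eqref{s2:lin}.

Finally, take $v=-u$ in \eqref{s2:change-s}. Since $s[0]=0$, we get
\[
\frac1n\Delta\psi+s\psi=\frac{|\nabla\psi|^2+1-\psi^2}{2\psi}\ge1-\psi .
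\]
Together with $\partial_t\psi=\psi F$, this is \eqref{s4:psi}.
\end{proof}

By \eqref{s4:s} and the maximum principle, $s\le\max s(\cdot,0)-2t$. In particular $s$ is bounded above and $T<\infty$.

\subsection{Preserving h-convexity}$\ $

The gradient term in \eqref{s4:S} has the unfavorable sign. We absorb it by means of Andrews' refinement \cite{And07} of the tensor maximum principle, which was applied to other flows by shifted curvatures in \cite{ACW,HLW}. In our case the argument is short enough to give directly.

\begin{prop}\label{prop:pinch}
Let $\delta\in(0,1)$. If $S>\delta sI$ at $t=0$, then $S>\delta sI$ on $[0,T)$. In particular, $u(\cdot,t)$ is the support function of a domain $K_t\in\KK$ for every $t<T$.
\end{prop}

\begin{proof}
Suppose that $P=S-\delta sI$ first has a unit null vector $e_1$ at $(z_0,t_0)$. At this point $\langle(\partial_tP)e_1,e_1\rangle\le0$.

For $\theta\in\R$, extend $e_1$ to a vector field $Y$ with $\nabla Y=-\theta I$ at $z_0$. At time $t_0$, the function $\langle PY,Y\rangle$ has a minimum at $z_0$. Hence
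\[
(\Delta P)_{11}-4\theta\,(\dv P)_1+2\theta^2\tr P\ge0 .
\]
By \eqref{s2:Ric}, $\dv P=(n-\delta)\nabla s$, and $\tr P=n(1-\delta)s>0$. The best choice of $\theta$ gives
\[
(\Delta P)_{11}\ge\frac{2(n-\delta)^2}{n(1-\delta)}\,\frac{(\nabla_1s)^2}{s}\ge\frac{2n(\nabla_1s)^2}{s},
\]
because $(n-\delta)^2\ge n^2(1-\delta)$ for $n\ge2$. Now use \eqref{s4:S} and \eqref{s4:s} with $Se_1=\delta se_1$:
\[
\langle(\partial_tP)e_1,e_1\rangle=\frac{(\Delta P)_{11}}{ns^2}-\frac{2(\nabla_1s)^2}{s^3}+\frac{2\delta|\nabla s|^2}{ns^3}+\frac{|S|^2}{ns^2}-\delta^2\ \ge\ 1-\delta^2>0 .
\]
This is a contradiction.
\end{proof}

\subsection{Contraction to a point}$\ $

\begin{prop}\label{prop:point}
The domains $K_t$ shrink to a point as $t\to T$. The mean radius $r(t)=r_{n-1}(K_t)$ satisfies
\begin{equation}\label{s4:r}
\frac{dr}{dt}=-\frac{V_0}{J}<0,\qquad \lim_{t\to T}r(t)=0 .
\end{equation}
\end{prop}

\begin{proof}
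The compact sets $K_t$ decrease. Suppose that their intersection contains two points $X,Y$ at distance $2l>0$. We have $\frac12(X+Y)=(\cosh l)M$, where $M$ is their midpoint. The flow \eqref{s1:flow} commutes with isometries, so we may take $M$ as the origin. Then $\varphi\ge\frac12(\varphi_X+\varphi_Y)=\cosh l>1$ for all $t<T$. Choose $\beta>0$ with $1-\psi\ge2\beta$ on $[0,T)$.

We bound the speed by the method of Tso \cite{Tso}. The function $\chi=1-\psi-\beta$ takes values in $[\beta,1]$, and $\mathcal L\chi\ge(\chi+\beta)F^2-2F$ by \eqref{s4:psi}. At a spatial maximum of $F/\chi$, \eqref{s4:F} gives
\[
\frac{\partial}{\partial t}\log\frac F\chi\le\frac{\mathcal LF}{F}-\frac{\mathcal L\chi}{\chi}\le F\Big(2+\frac2\beta-\beta\,\frac F\chi\Big).
\]
So $F$ is bounded on $[0,T)$, and $s$ stays between two positive constants.

By Proposition \ref{prop:pinch}, $\delta sI\le S\le nsI$ for some $\delta>0$. By \eqref{s2:S}, $D^2\varphi+\varphi I>0$, so $\varphi$ is a Euclidean support function and $|D\varphi|\le\max\varphi$. Then \eqref{s2:S} bounds $u$ in $C^2$. Equation \eqref{s4:flow} is therefore uniformly parabolic, and it is concave in $D^2u$. The estimates of Krylov \cite{Kry} and Schauder bound all derivatives of $u$ up to time $T$. The solution then extends past $T$, a contradiction.

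Hence the intersection is one point, and $r(t)\to0$ by the monotonicity of $\Wt_{n-1}$ under inclusion. Finally, $J\,dr/dt=dW/dt=-V_0$ by \eqref{s2:varW}.
\end{proof}

\section{Brunn--Minkowski and Minkowski inequalities}\label{sec:5}

\subsection{A Riccati inequality}$\ $

Define $\rho=\rho(K)$ by
\begin{equation}\label{s5:rho}
\gamma=\frac1J\Big(\frac\rho\vt-c\Big).
\end{equation}
Then $\gamma\le\gamma_0$ if and only if $\rho\le1$. By \eqref{s4:r}, we may use $r\in(0,r(0)]$ as the parameter along the flow. The function $\rho$ is smooth, and in particular finite, on this whole interval.

\begin{lem}\label{lem:Riccati}
Along the flow \eqref{s1:flow}, whenever $\rho\ge1$ we have
\begin{equation}\label{s5:Riccati}
-\frac{d\rho}{dr}\ \ge\ \frac{2\rho(\rho-1)}{\vt}+p\,\rho^2d,
\end{equation}
where $d\ge0$ is the number in Lemma \ref{lem:deficit}.
\end{lem}

\begin{proof}
Let $f$ solve \eqref{s3:EL}, and set
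\[
\Gamma=J\gamma=\frac\rho\vt-c,\qquad \xi=\frac{V_0}{J}=\frac1\vt-nd\in\Big(0,\frac1\vt\Big],\qquad y=\frac1\xi\int f .
\]
Take $\eta=-1/s$ in \eqref{s3:third} and discard the gradient term. The Cauchy--Schwarz inequality gives $\int f^2\ge(\int f)^2/V_0$ and $\int f^2/s\ge(\int f)^2/V_1$. With \eqref{s4:r}, we obtain
\begin{equation}\label{s5:1}
-J\frac{d\gamma}{dr}=\frac{J^2}{V_0}\frac{d\gamma}{dt}\ \ge\ 2\Gamma^2+(c+p)(2\Gamma y+cy^2)+(2-p)\,y^2\,\frac{V_0}{V_1}.
\end{equation}

We next replace $y$ by $\rho$. Integrating \eqref{s3:EL} and using \eqref{s2:d}, we find $\xi y=c+\gamma V_1=\rho/\vt+\Gamma d$. Since $\rho\ge1$ and $n-c=2-p$,
\[
y-\rho=\frac d\xi\Big(\frac\rho\vt+n\rho-c\Big)\ \ge\ \vt\rho\,d\,\Big(\frac1\vt+2-p\Big)\ \ge\ 0 .
\]
The function $y\mapsto2\Gamma y+cy^2$ is convex, and its slope at $y=\rho$ is $2(\Gamma+c\rho)\ge2\rho/\vt$. Hence
\begin{equation}\label{s5:2}
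2\Gamma y+cy^2\ \ge\ 2\Gamma\rho+c\rho^2+2\rho^2d\,\Big(\frac1\vt+2-p\Big).
\end{equation}
Moreover $V_0/V_1=\xi/(1+d)\ge\xi-d/\vt$, so
\begin{equation}\label{s5:3}
y^2\,\frac{V_0}{V_1}\ \ge\ \rho^2\,\frac{V_0}{V_1}\ \ge\ \frac{\rho^2}{\vt}-\rho^2d\,\Big(n+\frac1\vt\Big).
\end{equation}
Because $p\ge\frac12$, we have $2(c+p)\ge2n-2\ge n\ge2$. It follows that
\[
2(c+p)\Big(\frac1\vt+2-p\Big)-(2-p)\Big(n+\frac1\vt\Big)\ \ge\ \frac p\vt .
\]
Substituting \eqref{s5:2} and \eqref{s5:3} into \eqref{s5:1} now gives
\begin{equation}\label{s5:4}
-J\frac{d\gamma}{dr}\ \ge\ 2\Gamma^2+(c+p)(2\Gamma\rho+c\rho^2)+\frac{(2-p)\rho^2}{\vt}+\frac{p\,\rho^2d}{\vt}.
\end{equation}

On the other hand, \eqref{s5:rho} and \eqref{s2:ode} give
\[
-J\frac{d\gamma}{dr}=-\frac1\vt\frac{d\rho}{dr}+\frac{(2\vt+1)\rho}{\vt^2}+\Gamma\Big(\frac1\vt-c+p\Big).
\]
Insert this into \eqref{s5:4} and collect powers of $1/\vt$:
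\[
-\frac1\vt\frac{d\rho}{dr}\ \ge\ \frac{2\rho(\rho-1)}{\vt^2}+\frac{(\rho-1)\big((2c+p+2)\rho-c\big)}{\vt}+c(c+p)(\rho-1)^2+\frac{p\,\rho^2d}{\vt}.
\]
The two middle terms are nonnegative for $\rho\ge1$, and \eqref{s5:Riccati} follows.
\end{proof}

\begin{prop}\label{prop:local}
For every $K\in\KK$ and $f\in C^\infty(\Sn)$,
\begin{equation}\label{s5:local}
Q(f)\le\gamma_0\,\ell(f)^2 .
\end{equation}
Equality holds if and only if $f=0$, or $K$ is a geodesic ball and $f$ is constant.
\end{prop}

\begin{proof}
If $\ell(f)=0$, the claim follows from Lemma \ref{lem:gap}. If $K$ is a ball, then $s=\vt$ and $V_1=J$, so $(1/J,\gamma_0)$ solves \eqref{s3:EL}. Thus $\gamma=\gamma_0$, and the unique maximizer is constant.

It remains to show that $\rho(K)<1$ when $K$ is not a ball. Suppose $\rho(K)\ge1$, and start the flow at $K$. Initially $d>0$, so \eqref{s5:Riccati} shows that $\rho>1$ for small $t>0$. Fix such a time and let $r_*$ be the corresponding radius. By \eqref{s5:Riccati}, $\rho$ keeps increasing as $r$ decreases, and
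\[
-\frac{d}{dr}\log\Big(1-\frac1\rho\Big)\ \ge\ \frac{2}{e^r\sinh r},\qquad 0<r\le r_* .
\]
The right side is not integrable at $r=0$. Hence $\log(1-1/\rho)\to+\infty$ as $r\to0$. This is impossible, since the logarithm is negative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BM}}$\ $

For $0\le\ep\le1$, let
\[
\Omega_\ep=(1-\ep)\cdot K+_p\ep\cdot L\in\KK,\qquad G(\ep)=e^{p\,r(\Omega_\ep)} .
\]
Near each of its points this path has the form \eqref{s3:path}. By \eqref{s3:hess} and Proposition \ref{prop:local}, $G$ is concave. This proves \eqref{s1:BM} when $a+b=1$.

If equality holds, then $G$ is affine. So \eqref{s5:local} is an equality for $K$ and
\begin{equation}\label{s5:f}
f=\frac1p\Big(\frac{\varphi_L^p}{\varphi_K^p}-1\Big).
\end{equation}
Hence either $K=L$, or $K$ is a ball and $u_L-u_K$ is constant. In the second case $L$ is a concentric ball.

Now let $a+b>1$, and put $\ep=b/(a+b)$ and $t_0=\frac1p\log(a+b)$. Then $u_\Omega=u_{\Omega_\ep}+t_0$. Along the parallel domains with support functions $u_{\Omega_\ep}+t$, Lemma \ref{lem:deficit} gives $dr/dt=V_1/J=1+d\ge1$. Therefore
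\[
e^{p\,r(\Omega)}\ \ge\ (a+b)\,G(\ep)\ \ge\ a\,G(0)+b\,G(1).
\]
Equality requires both that $\Omega_\ep$ is a ball and that $G$ is affine, so $K$ and $L$ are concentric balls. In the listed cases equality is immediate. \qed

\subsection{Proof of Corollaries \ref{cor:Mink} and \ref{cor:uniq}}$\ $

With $f$ as in \eqref{s5:f},
\[
G'(0)=\frac{p\,e^{pr_K}}{J(r_K)}\,\ell(f)=\frac{e^{pr_K}}{\omega_nJ(r_K)}\int_{\Sn}\big(\varphi_L^p-\varphi_K^p\big)\,dS_{p,n-1}(K).
\]
So \eqref{s1:Mink} is the inequality $G'(0)\ge G(1)-G(0)$. It holds because $G$ is concave, with equality exactly when $G$ is affine.

Let $p>2$. Formulas \eqref{s3:Q} and \eqref{s3:hess} remain valid, and \eqref{s2:d} gives
\[
\frac{Q(1)-\gamma_0\,\ell(1)^2}{J}=\Big(p-2-\frac2\vt\Big)d+\Big(c-\frac1\vt\Big)d^2 .
\]
This is positive if $K$ is not a ball and $\vt>2/(p-2)$, for instance if $K$ is a distant outer parallel domain of a domain that is not a ball. Along the path \eqref{s3:path} with $f=1$, the function $e^{p\,r(K_\ep)}$ then lies strictly above its tangent at $0$ for small $\ep>0$. So \eqref{s1:Mink} fails for $L=K_\ep$. This proves Corollary \ref{cor:Mink}.

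In the setting of Corollary \ref{cor:uniq}, the right side of \eqref{s1:Mink} is zero for both pairs $(K,L)$ and $(L,K)$. The two left sides are negative multiples of each other, so both vanish. Concentric balls with the same mean radius coincide, and hence $K=L$. \qed

\section{Failure of the weighted inequality}\label{sec:6}

In this section $n\ge1$. In the coordinates $x\in\R^{n+1}$, the hyperbolic volume element is $dx/x_0$, and $\cosh r=x_0$. So the weighted volume of a set is the Euclidean volume of its projection to $\R^{n+1}$.

\subsection{A family of spindles}$\ $

Write $x=(x_1,x')\in\R\times\R^n$, and let $Z=\{z\in\Sn:z_1=0\}$. For $\tau>1$, define
\begin{equation}\label{s6:P}
P_\tau=\big\{X:\ \varphi_X\le\sqrt\tau\ \text{on }Z\big\}=\big\{x_0+|x'|\le\sqrt\tau\big\}=\Big\{|x'|\le\frac{\tau-1-x_1^2}{2\sqrt\tau}\Big\}.
\end{equation}
This is an origin-symmetric h-convex domain. Put $H(\tau)=e^{2\varrho(P_\tau)}$.

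\begin{lem}\label{lem:spindle}
If $1\le n\le6$ and $\tau$ is large, then $H(2\tau)<\frac12H(\tau)+\frac12H(3\tau)$.
\end{lem}

\begin{proof}
We compute the volumes of \eqref{s6:P} and of the Euclidean unit ball by slicing in $x_1$. Their ratio is $\sinh^{n+1}\varrho(P_\tau)$, and we get
\[
\big(2\sinh\varrho(P_\tau)\big)^{n+1}=\beta_n\,\tau^{-\frac n2}(\tau-1)^{n+\frac12},\qquad
\beta_n=\frac{2\int_{-1}^1(1-t^2)^n\,dt}{\int_{-1}^1(1-t^2)^{n/2}\,dt}.
\]
Let $\alpha=\beta_n^{2/(n+1)}$ and $\theta=\frac{2n+1}{n+1}$. Then $H+H^{-1}=2+\alpha\tau(1-\tau^{-1})^\theta$. As $\tau\to\infty$, it follows that
\[
H(\tau)=\alpha\tau+2-\alpha\theta+\frac{C_n}{\tau}+O(\tau^{-2}),\qquad C_n=\frac{\alpha\theta(\theta-1)}2-\frac1\alpha .
\]
Therefore
\[
H(2\tau)-\tfrac12H(\tau)-\tfrac12H(3\tau)=-\frac{C_n}{6\tau}+O(\tau^{-2}).
\]
The constant $C_n$ is positive exactly when $4\log\beta_n>(n+1)\log q_n$, where $q_n=\frac{2(n+1)^2}{n(2n+1)}$. The following table, with the last two rows rounded to three decimals, shows that this holds for $n\le6$.
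\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
\beta_n&\frac{16}{3\pi}&\frac85&\frac{512}{105\pi}&\frac{32}{21}&\frac{16384}{3465\pi}&\frac{640}{429}\\
q_n&\frac83&\frac95&\frac{32}{21}&\frac{25}{18}&\frac{72}{55}&\frac{49}{39}\\
4\log\beta_n&2.117&1.880&1.759&1.685&1.635&1.600\\
(n+1)\log q_n&1.962&1.763&1.685&1.643&1.616&1.598
\end{array}
\]
This proves the lemma.
\end{proof}

The spindles are not smooth, so we approximate them.

\begin{lem}\label{lem:smooth}
Let $P=P_\tau$ and $\delta>0$. There is an origin-symmetric $K\in\KK$ with $P\subset K$ and $\varphi_K\le(1+\delta)\varphi_P$.
\end{lem}

\begin{proof}
Let $\pi$ be the normalized volume measure on $P$, and let $\varphi_j=\big(\int_P\varphi_X^j\,d\pi(X)\big)^{1/j}$ for $j\ge1$. These functions are smooth and even. They increase to $\varphi_P$, and the convergence is uniform by Dini's theorem. Choose $j$ so large that $\varphi=(1+\delta)\varphi_j$ exceeds $\varphi_P$ everywhere. By Lemma \ref{lem:mean},
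\[
2A[\log\varphi]\ \ge\ 2\,\mathbb E\,A[\log\varphi_X]=\mathbb E\,\varphi_X^{-2}\,I\ \ge\ \varphi_P^{-2}I\ >\ \varphi^{-2}I .
\]
Thus $S[\log\varphi]>0$, and $\varphi=\varphi_K$ for a domain $K$ with the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}$\ $

Fix $\tau$ as in Lemma \ref{lem:spindle}, and set
\[
\tau_{p,\delta}=(1+\delta)^2\Big(\tfrac12\tau^{p/2}+\tfrac12(3\tau)^{p/2}\Big)^{2/p}.
\]
Since $\tau_{2,0}=2\tau$ and $H$ is continuous, there are $\delta>0$ and $p_0\in(\frac12,2)$ such that
\begin{equation}\label{s6:strict}
H(\tau_{p,\delta})^{p/2}<\tfrac12H(\tau)^{p/2}+\tfrac12H(3\tau)^{p/2},\qquad p_0<p\le2 .
\end{equation}
Let $K\supset P_\tau$ and $L\supset P_{3\tau}$ be given by Lemma \ref{lem:smooth}. On $Z$ we have $\varphi_K\le(1+\delta)\sqrt\tau$ and $\varphi_L\le(1+\delta)\sqrt{3\tau}$. By \eqref{s1:sum}, $\varphi_\Omega\le\sqrt{\tau_{p,\delta}}$ on $Z$, that is, $\Omega\subset P_{\tau_{p,\delta}}$. The radius $\varrho$ is monotone under inclusion, so \eqref{s6:strict} gives
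\[
e^{p\varrho(\Omega)}\le H(\tau_{p,\delta})^{p/2}<\tfrac12H(\tau)^{p/2}+\tfrac12H(3\tau)^{p/2}\le\tfrac12e^{p\varrho(K)}+\tfrac12e^{p\varrho(L)} .
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{And07} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{ACW} B. Andrews, X. Chen and Y. Wei, \emph{Volume preserving flow and Alexandrov--Fenchel type inequalities in hyperbolic space}, J. Eur. Math. Soc. \textbf{23} (2021), 2467--2509.

\bibitem{AHL} B. Andrews, Y. Hu and H. Li, \emph{Harmonic mean curvature flow and geometric inequalities}, Adv. Math. \textbf{375} (2020), 107393.

\bibitem{BH} S. Bi and Y. Hu, \emph{A Reilly approach to weighted curvature integral inequalities in hyperbolic space}, arXiv:2611.02882.

\bibitem{Col} A. Colesanti, \emph{From the Brunn--Minkowski inequality to a class of Poincar\'e-type inequalities}, Commun. Contemp. Math. \textbf{10} (2008), 765--772.

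\bibitem{DT} C. De Lellis and P. M. Topping, \emph{Almost-Schur lemma}, Calc. Var. Partial Differential Equations \textbf{43} (2012), 347--354.

\bibitem{EGM} J. M. Espinar, J. A. G\'alvez and P. Mira, \emph{Hypersurfaces in $\HH^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. \textbf{11} (2009), 903--939.

\bibitem{GST} E. Gallego, G. Solanes and E. Teufel, \emph{Linear combinations of hypersurfaces in hyperbolic space}, Monatsh. Math. \textbf{169} (2013), 329--354.

\bibitem{HLW} Y. Hu, H. Li and Y. Wei, \emph{Locally constrained curvature flows and geometric inequalities in hyperbolic space}, Math. Ann. \textbf{382} (2022), 1425--1474.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. \textbf{140} (2018), 1147--1185.

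\bibitem{Kry} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, D. Reidel, Dordrecht, 1987.

\bibitem{LX} H. Li and B. Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn--Minkowski theory in hyperbolic space}, arXiv:2211.06875.

\bibitem{SX} J. Scheuer and C. Xia, \emph{Locally constrained inverse curvature flows}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6771--6803.

\bibitem{SvH} Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\end{thebibliography}

\end{document}
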